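\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\too}[1]{\xrightarrow{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\up}{\theta_{\uparrow}}
\newcommand{\down}{\theta_{\downarrow}}

\title{A Short Proof of the Reachability Bound for\\
One-Dimensional Thin Grammar Vector Addition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a grammar vector addition system (GVAS), the admissible sequences of counter
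updates are generated by a context-free grammar. Xue and Fu proved that
reachability for thin one-dimensional GVAS of index $k$ is in $\FF_{2k}$, by
extending the KLM decomposition to derivation trees. We give a short proof by
induction on the index. Its only external ingredients are Parikh's theorem and
Pottier's bound for linear equations. The proof bounds the counter values that a
derivation needs, and it lowers the complexity to $\FF_{k+1}$.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton with counters
that must stay nonnegative. Its reachability problem is decidable by the KLM
decomposition of Mayr, Kosaraju and Lambert~\cite{Mayr,Kosaraju,Lambert}, and it
is Ackermann-complete~\cite{LS19,CO21,Leroux21}.

Replacing the automaton by a context-free grammar gives grammar vector addition
systems (GVAS), which are equivalent to pushdown VASS. In dimension one, Leroux,
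Sutre and Totzke showed coverability decidable~\cite{LST15}, and Bizi\`ere and
Czerwi\'nski did the same for reachability~\cite{BC25}. Guttenberg, Keskin and
Meyer then treated all dimensions~\cite{GKM25}.

The algorithm of~\cite{BC25} is a reduction to \emph{thin} GVAS, where no
nonterminal derives two copies of itself. These are the GVAS of finite
\emph{index}, for which Atig and Ganty had proved reachability
decidable~\cite{AG11}. For thin 1-GVAS of index $k$, the work of Guttenberg,
Czerwi\'nski and Lasota~\cite{GCL25} gives the upper bound $\FF_{6k-4}$. Xue and
Fu~\cite{XF26} improved it to $\FF_{2k}$, and theirs is the only proof of this
bound that we know. They represent derivations by KLM trees and refine these by
four operations until they are perfect. This takes a rank based on geometric
dimension, one-sided and two-sided pumping lemmas, the coverability algorithm
of~\cite{LST15}, and a length bound for bad sequences.

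\emph{Our contribution.} We prove the theorem of Xue and Fu without these tools,
and with a smaller bound.

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, reachability for thin 1-GVAS of index $k$ belongs to
$\FF_{k+1}$, and hence to $\FF_{2k}$.
\end{theorem}

A derivation tree of index $k$ has a branch, its \emph{spine}, whose side trees
all have smaller index. If we record the counter on entering and on leaving each
node, the spine becomes a run with two counters. Our induction is about
conjunctions of reachability statements and linear equations. It shows that every
solution has a small \emph{ray}: an arithmetic progression of solutions along
which each variable either grows or keeps its given value.

A spine can be expressed by such a conjunction of index $k-1$, except for a few
loops whose endpoints are far from both axes. For these loops we keep only the
integer effect, and we take a ray by induction. If the ray moves the effect of a
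loop into the interior of the cone of all loop effects, then the loop can be
executed far out on the ray. Otherwise some linear form takes few values on the
loop. In that case the loop can be expressed with index $k-1$ after all, and we
take a new ray. This happens at most once per loop, so each unit of index costs
one level of the fast-growing hierarchy.

Several ingredients are borrowed. The two-counter view of a spine is used
in~\cite{AG11,GCL25,XF26}, and rays are a simple relative of the asymptotic
overapproximations of~\cite{GCL25}. Cutting a run into loops far from the axes
and pieces near them comes from the flatness proofs for
2-VASS~\cite{LS04,BFGHM15}. The word built in Lemma~\ref{lem:wide} is the
classical KLM one~\cite{Kosaraju,Lambert}. The alternative between a large cone
and a bounded linear form appears in recent work on low-dimensional
VASS~\cite{CJLO25,CFZ26,WT26}. The saving here comes from two observations. Far
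from the axes, the cone itself supplies the pumping cycles. And all remaining
pieces of a spine pass directly to index $k-1$, so no rank is needed.

\emph{Outline.} Section~\ref{sec:prelim} states the two results we cite.
Section~\ref{sec:gvas} defines thin GVAS and spines, and Section~\ref{sec:rays}
defines systems and rays. Section~\ref{sec:decomp} treats the pieces of a spine.
Section~\ref{sec:small} carries out the induction and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Vectors are compared componentwise, $\norm{\cdot}$ is the maximum norm, and
$\vec1=(1,1)$. For a finite set $P$ of vectors, $\N(P)$ is the set of their
combinations with coefficients in $\N$. The set $\vec b+\N(P)$ is \emph{linear},
with \emph{base} $\vec b$ and \emph{periods} $P$. The \emph{size} of a grammar,
formula or system counts numbers in unary.

Let $F_1(x)=2x$ and $F_{d+1}(x)=F_d^{\,x}(1)$. These functions are monotone, and
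$F_d(x)\ge F_2(x)=2^x$ for $d\ge2$. The class $\FF_d$ consists of the problems
decidable in time $F_d(p(m))$ on inputs of length $m$, for some function $p$ from
a lower level of the hierarchy~\cite{Schmitz16}. For $d\ge3$ every elementary $p$
is allowed. We write $E(x)$ for a monotone bound, at least $x$, that is at most a
fixed iterate of $F_2$. It never depends on the instance, but it may change from
one occurrence to the next.

\begin{lemma}[Pottier~\cite{Pottier}]\label{lem:pottier}
Let $\vec A\vec x=\vec b$ be a system of integer linear equations of size
$\sigma$. Every solution over $\N$ is the sum of one solution and finitely many
solutions of $\vec A\vec x=\vec0$, all over $\N$ and of norm at most
$2^{\poly(\sigma)}$.
\end{lemma}

\begin{lemma}[Parikh's theorem, in the form of~\cite{VSS05}]\label{lem:parikh}
The Parikh image of a context-free language is defined by an existential
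Presburger formula of size polynomial in the size of the grammar.
\end{lemma}

We apply these results to words $\theta$ whose letters are vectors in $\Z^2$. The
\emph{effect} $\Delta(\theta)$ is the sum of the letters, and the \emph{weight}
$\norm\theta$ is the sum of their norms. The word is \emph{executable} from
$\vec p\in\N^2$ if $\vec p+\Delta(\theta')\ge\vec0$ for every prefix $\theta'$.
This holds whenever $\vec p\ge\norm\theta\cdot\vec1$.

\begin{lemma}\label{lem:small}
Let a language $L$ over $\Z^2$ be given by a context-free grammar, and a set
$S\subseteq\Z^2$ by an existential Presburger formula, both of size at most
$\sigma$.
\begin{enumerate}
\item $\Delta(L)\cap S$ is a finite union of linear sets whose bases and periods
have norm at most $E(\sigma)$.
\item If this set is nonempty, it contains the effect of a word of $L$ of weight
at most $E(\sigma)$.
\end{enumerate}
\end{lemma}

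\begin{proof}
By Lemma~\ref{lem:parikh}, an existential formula of size $\poly(\sigma)$ defines
the Parikh vectors of the words of $L$ with effect in $S$. In disjunctive normal
form, and with slack variables, it becomes a union of systems of equations over
$\N$, each of size $\poly(\sigma)$. Apply Lemma~\ref{lem:pottier} to each system,
and map Parikh vectors to effects.
\end{proof}

\section{Grammar Vector Addition Systems}\label{sec:gvas}

A \emph{1-GVAS} $\GG$ is a context-free grammar with start symbol $S_0$ and rules
of the forms $X\to YZ$ and $X\to a$, where $a\in\Z$. Useless nonterminals can be
removed in polynomial time, so we assume there are none. Throughout, $n\ge2$ is
the size of $\GG$.

For $l,r\in\N$ we write $l\too{X}r$ if $X$ derives a word $a_1\cdots a_m$ such
that the values $l+a_1+\dots+a_i$, for $0\le i\le m$, are nonnegative and the
last one is $r$. The largest of these values is the \emph{peak} of the
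derivation. Given $\GG$ and $s,t\in\N$, the \emph{reachability problem} asks
whether $s\too{S_0}t$.

\subsection{Thinness and Index}

The index of a complete derivation tree is the least $m$ such that its rules can
be applied in an order in which no sentential form has more than $m$
nonterminals. Let $\iota(X)$ be the supremum of the indices of the trees with
root $X$. The \emph{index} of $\GG$ is $\iota(S_0)$. It is finite exactly when
$\GG$ is thin~\cite{BC25,XF26}, and we assume this from now on. We use only the
following property.

\begin{lemma}\label{lem:index}
Every rule $X\to YZ$ satisfies $\max\{\iota(Y),\iota(Z)\}\le\iota(X)$ and
$\min\{\iota(Y),\iota(Z)\}<\iota(X)$.
\end{lemma}

\begin{proof}
Join trees of maximal index for $Y$ and $Z$ by this rule, and derive the
resulting tree with at most $\iota(X)$ nonterminals at a time. This derives both
subtrees within the same bound. The one that is completed first is derived while
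the other still contributes a nonterminal.
\end{proof}

\subsection{Derivation Trees and Spines}

Fix $k\ge2$. A \emph{configuration} $X(l,r)$ consists of a nonterminal and a pair
in $\N^2$. For nonterminals $A$ with $\iota(A)<k$ there are two kinds of
\emph{steps}:
\begin{itemize}
\item a \emph{left step} from $X(l,r)$ to $Y(l',r)$, if $X\to AY$ is a rule and
$l\too{A}l'$;
\item a \emph{right step} from $X(l,r)$ to $Y(l,r')$, if $X\to YA$ is a rule and
$r'\too{A}r$.
\end{itemize}
Each step comes with a derivation from $A$, its \emph{side tree}. A \emph{path}
is a possibly empty sequence of consecutive steps. Its \emph{peak} is the largest
counter value in its configurations and side trees. A \emph{loop} is a path that
starts and ends with the same nonterminal.

\begin{lemma}[Spine]\label{lem:spine}
Let $\iota(X)\le k$. Then $l\too{X}r$ holds with peak at most $H$ if and only if
a path of peak at most $H$ leads from $X(l,r)$ to some $Y(l',l'+a)$, where
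$Y\to a$ is a rule.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}, every binary node of the derivation tree has a child of
index less than $k$. Starting at the root, take such a child as the side tree and
continue with the other child, until a terminal rule is met. Conversely, the side
trees of a path and the rule $Y\to a$ assemble into a derivation tree.
\end{proof}

If the side tree of a step yields $a_1\cdots a_m$, the \emph{word} of the step is
$(a_1,0)\cdots(a_m,0)$ for a left step and $(0,-a_m)\cdots(0,-a_1)$ for a right
step. Let $L_X$ be the set of concatenated words of step sequences from $X$ to
$X$, with counter values ignored. It has a context-free grammar of size
$\poly(n)$, made of the spine rules, a copy of $\GG$ and a mirrored copy of
$\GG$. It contains the empty word and is closed under concatenation, so
\[
M_X=\Delta(L_X)
\]
is a submonoid of $\Z^2$. A loop from $X(\vec p)$ to $X(\vec q)$ has
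$\vec q-\vec p\in M_X$. Conversely, a word $\theta\in L_X$ that is executable
from $\vec p$ gives a loop from $X(\vec p)$ to $X(\vec p+\Delta(\theta))$. The
peak of this loop is the largest coordinate met during the execution.

\section{Systems and Rays}\label{sec:rays}

\begin{definition}
A \emph{$k$-system} over $\GG$ is a finite conjunction of integer linear
equations and of \emph{atoms} $x\too{X}y$ with $\iota(X)\le k$. Its variables
range over $\N$, and its size includes $n$. A solution has \emph{peak at most
$H$} if all its values are at most $H$ and every atom has a derivation of peak at
most $H$.
\end{definition}

With auxiliary variables, a system can also express inequalities, membership in a
linear set, and atoms with constant arguments.

\begin{definition}
Let $v$ be a solution of a system. An \emph{$H$-ray} for $v$ is a pair $(u,h)$ of
valuations in $\N$ such that:
\begin{enumerate}
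\item for every $j\in\N$, the valuation $u+jh$ is a solution of peak at most
$(j+1)H$;
\item for every variable $x$, if $h(x)=0$ then $u(x)=v(x)$.
\end{enumerate}
\end{definition}

Thus each variable either grows along the ray or has $v(x)\le H$.

\begin{lemma}[Index one]\label{lem:base}
Every solution $v$ of a $1$-system of size at most $N$ has a $2^{\poly(N)}$-ray.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}, nonterminals of index $1$ have only terminal rules.
Replace each atom by the equation $y=x+a$ of a rule that $v$ uses for it. Write
$v=u+h_1+\dots+h_m$ as in Lemma~\ref{lem:pottier}. There are at most
$2^{\poly(N)}$ distinct vectors among the $h_i$, and we take their sum as $h$.
\end{proof}

\section{Decomposing Spines}\label{sec:decomp}

In this section $k\ge2$ is fixed. We first choose thresholds that say when a
counter is large. We then prove the two results needed for the induction,
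Corollary~\ref{cor:narrow} on narrow loops and Lemma~\ref{lem:wide} on wide
loops.

\subsection{Thresholds}

Effects that lie on a line are produced by iterating a single short word.

\begin{lemma}\label{lem:line}
Let $L$ be a language over $\Z^2$ with a context-free grammar of size at most
$\sigma$, and let $\lambda\in\Z^2\setminus\{\vec0\}$ have norm at most $\sigma$.
Every $e\in\Delta(L)$ with $\lambda\cdot e=0$ equals
$\Delta(\theta_0)+i\Delta(\theta_1)$ for some $i\in\N$ and some
$\theta_0,\theta_1\in L$ of weight at most $E(\sigma)$.
\end{lemma}

\begin{proof}
Identify the integer points of the line $\lambda^\perp$ with $\Z$, oriented so
that $e\ge0$. Call a number small if its absolute value is at most $E(\sigma)$.
By Lemma~\ref{lem:small}(2), a small element of $\Delta(L)$ is the effect of a
word of small weight. In particular, if $e$ is small we are done with $i=0$.

By Lemma~\ref{lem:small}(1), $e$ lies in a subset $b+\N(P)$ of
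$\Delta(L)\cap\lambda^\perp$ with small base and periods. If no period is
positive, then $0\le e\le b$ and $e$ is small. Otherwise $b+\N(P)$ contains a
small $g>0$. Reducing the multiplicities of the periods in $e$ modulo $g$ gives a
small $a\in b+\N(P)$ with $a\equiv e\pmod g$. Now either $e=a+ig$ with $i\in\N$,
or $0\le e<a$ and $e$ is small.
\end{proof}

We fix three integers $1\le c\le B\le B'\le E(n)$, in this order.

\emph{The threshold $c$.} By Lemma~\ref{lem:small}, we can choose $c$ so that for
every $X$:
\begin{enumerate}
\item[(C1)] $M_X$ is a finite union of linear sets with bases and periods of norm
at most $c$;
\item[(C2)] for $I\subseteq\{1,2\}$, if some word of $L_X$ has positive effect in
all coordinates of $I$, then so does one of weight at most $c$, and likewise for
negative effect.
\end{enumerate}
Define
\[
\Lambda_X=\{\lambda\in\Z^2\setminus\{\vec0\}\mid \norm\lambda\le c
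\text{ and }\lambda\cdot\vec e\ge0\text{ for all }\vec e\in M_X\}.
\]

\emph{The threshold $B$.} Choose $B\ge c$ so that Lemma~\ref{lem:line} gives
words of weight at most $B/2$ for every $L_X$ and every $\lambda$ of norm at most
$c$. A configuration is \emph{high} if both its counters are at least $B$. A loop
is \emph{high} if its two ends are high. Nothing is assumed about its interior.

\emph{The threshold $B'$.} Consider the finite automaton with states $(Y,i)$ for
$i<B$, which tracks a small left counter exactly. It has a silent edge from
$(Y,i)$ to $(Z,i')$ whenever a left step leads from $Y(i,r)$ to $Z(i',r)$. For
each rule $Y\to ZA$ with $\iota(A)<k$, it has an edge from $(Y,i)$ to $(Z,i)$
that reads the word of any right step with this rule. Let $L_{X,l}$ be the
language read from $(X,l)$ back to $(X,l)$. It has a context-free grammar of size
$\poly(n+B)$, and its effects lie on an axis. Symmetric languages are defined for
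a small right counter. Choose $B'\ge B$ so that Lemma~\ref{lem:line} gives words
of weight at most $B'/2$ for all these languages.

\subsection{Narrow Loops}

\begin{definition}
A \emph{description} of a path from $X(\vec p)$ to $Y(\vec q)$ is a
$(k-1)$-system with distinguished variables $\vec x=(x_1,x_2)$ and
$\vec y=(y_1,y_2)$ such that:
\begin{enumerate}
\item some solution has $\vec x=\vec p$ and $\vec y=\vec q$;
\item for every solution of peak at most $H$, some path of peak at most $2H$
leads from $X(\vec x)$ to $Y(\vec y)$.
\end{enumerate}
\end{definition}

Descriptions of consecutive paths can be \emph{chained}: make their variables
disjoint, and equate the $\vec y$ of each with the $\vec x$ of the next. The
result describes the concatenated path.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\lambda\in\Z^2\setminus\{\vec0\}$ have norm at most $c$. If the high
configurations $Z(\vec z)$ of a path give at most $m$ distinct pairs
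$(Z,\lambda\cdot\vec z)$, then the path has a description of size at most
$E(n+m)$.
\end{lemma}

We use the following way to \emph{cut a path along colours}. Suppose that some of
its configurations are coloured, using $m$ colours. Go to the first coloured
configuration, from there to the last one of the same colour, from there to the
next coloured one, and so on. This cuts the path into at most $m$ pieces whose
two ends have the same colour, and at most $m+1$ \emph{connecting pieces} with no
coloured configuration other than their ends.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
We first give descriptions of size $E(n)$ for three kinds of paths.

\emph{(a) Trivial paths.} A left step whose side tree has root $A$ is described
by $x_1\too{A}y_1$ and $x_2=y_2$. A right step is described by $x_1=y_1$ and
$y_2\too{A}x_2$. A path that ends in its starting configuration is described by
$\vec x=\vec y$.

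\emph{(b) High loops from $X(\vec p)$ to $X(\vec q)$ with
$\lambda\cdot\vec p=\lambda\cdot\vec q$.} By Lemma~\ref{lem:line},
$\vec q-\vec p\in\Delta(\theta_0)+\N\,\Delta(\theta_1)$ for words
$\theta_0,\theta_1\in L_X$ of weight at most $B/2$. Take the system
\[
\vec x,\vec y\ge B\cdot\vec1,\qquad
\vec y=\vec x+\Delta(\theta_0)+i\,\Delta(\theta_1),
\]
where $i$ is a variable. Given a solution of peak at most $H$, run
$\theta_0\theta_1^{\,i}$ from $\vec x$. Every copy of $\theta_1$ starts on the
segment between $\vec x+\Delta(\theta_0)$ and $\vec y$. So every factor starts
with coordinates between $B/2$ and $H+B/2$. The word is therefore executable,
with peak at most $H+B\le2H$.

\emph{(c) Loops in a strip.} The two \emph{strips} are the sets of counter pairs
$\{(l,r)\mid l<B,\ r\ge B'\}$ and $\{(l,r)\mid r<B,\ l\ge B'\}$. Consider a loop
from $X(l,r)$ to $X(l,r')$ whose configurations all lie in the first strip. Its
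effect is in $\Delta(L_{X,l})$, so Lemma~\ref{lem:line} gives
$\theta_0,\theta_1\in L_{X,l}$ of weight at most $B'/2$. Take the system
\[
x_1=l,\qquad x_2,y_2\ge B',\qquad
\vec y=\vec x+\Delta(\theta_0)+i\,\Delta(\theta_1),
\]
together with all true atoms $j\too{A}j'$ with constants $j,j'<B$ and
$\iota(A)<k$. Given a solution of peak at most $H$, follow a run of the automaton
on $\theta_0\theta_1^{\,i}$. Its silent edges are left steps, and by the added
atoms their side trees can be chosen with peak at most $H$. The right counter
stays between $0$ and $2H$ by the argument in~(b). The second strip is symmetric.

Now consider the given path. Colour each high configuration $Z(\vec z)$ by
$(Z,\lambda\cdot\vec z)$. Colour every other configuration whose counters are
both below $B'$ by itself. Cut along these at most $m+nB'^2$ colours. The pieces
with equally coloured ends are of kind~(a) or~(b).

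An uncoloured configuration lies in a strip. Points of different strips differ in
both coordinates, while a step changes only one. So a connecting piece, without
its first and last steps, stays in a single strip. Colour all its configurations
by their nonterminal and their small counter, and cut again. This gives at most
$nB$ loops of kind~(c), connected by single steps.

In total there are at most $E(n+m)$ pieces, and we chain their descriptions.
\end{proof}

\begin{corollary}[Narrow loops]\label{cor:narrow}
If a loop from $X(\vec p)$ to $X(\vec q)$ satisfies
$\lambda\cdot(\vec q-\vec p)\le m$ for some $\lambda\in\Lambda_X$, then it has a
description of size at most $E(n+m)$.
\end{corollary}

\begin{proof}
Let $Z(\vec z)$ and $Z(\vec z')$ occur on the loop in this order. Taking the part
between them $i\ge0$ times gives a word of $L_X$. Hence
\[
\lambda\cdot(\vec q-\vec p)+(i-1)\,\lambda\cdot(\vec z'-\vec z)\ge0
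\qquad\text{for all }i\in\N.
\]
Taking $i=0$ and $i\to\infty$ gives $0\le\lambda\cdot(\vec z'-\vec z)\le m$. So
there are at most $n(m+1)$ pairs $(Z,\lambda\cdot\vec z)$, and
Lemma~\ref{lem:decomp} applies.
\end{proof}

\subsection{Wide Loops}

The next lemma covers the opposite case, where every form in $\Lambda_X$ grows.

\begin{lemma}[Wide loops]\label{lem:wide}
Let $\vec p,\vec q,\alpha,\beta\in\N^2$ have norm at most $H$, where $H\ge n$.
Suppose that
\[
\vec p,\vec q\ge B\cdot\vec1,\qquad \vec q-\vec p\in M_X,\qquad
\lambda\cdot(\beta-\alpha)>0\quad\text{for all }\lambda\in\Lambda_X.
\]
Then there is an integer $1\le D\le E(H)$ such that, for every $j\ge1$, a path of
peak at most $jE(H)$ leads from $X(\vec p+jD\alpha)$ to $X(\vec q+jD\beta)$.
\end{lemma}

\begin{proof}
Put $\delta=\beta-\alpha$, and let $C$ be the set of nonnegative real
combinations of elements of $M_X$. Every rational point of $C$ has a positive
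integer multiple in $M_X$. Indeed, by Carath\'eodory's theorem it is a
nonnegative combination of linearly independent elements of $M_X$, so its
coefficients are rational.

\emph{Step 1: $\delta$ is interior to $C$.} The closure $K$ of $C$ is the cone
generated by the bases and periods in~(C1). Suppose that $\delta$ is not interior
to $K$. Then some line through the origin has $K$ on one closed side and $\delta$
on the other. We can take a boundary line of $K$ if $K$ is two-dimensional, and a
line containing $K$ otherwise. This line passes through a nonzero generator, or
is an axis if $K=\{\vec0\}$. So it has a normal $\lambda\in\Lambda_X$ with
$\lambda\cdot\delta\le0$, a contradiction. Finally, the convex set $C$ has the
same interior as its closure.

\emph{Step 2: four words of $L_X$.} For small rational $\varepsilon>0$ the point
$\delta+\varepsilon\vec1$ lies in $C$, and it is positive in the coordinates
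where $\alpha$ vanishes. By~(C2), some word $\up$ of weight at most $c$ has
positive effect in these coordinates. In the same way, $\delta-\varepsilon\vec1$
gives a word $\down$ of weight at most $c$ with negative effect wherever $\beta$
vanishes. Let $\vec e=\Delta(\up\down)\in M_X$.

For a large integer $m>c$ we have $\delta-\vec e/m\in C$. Hence
$m'(m\delta-\vec e)\in M_X$ for some $m'\ge1$, and adding $(m'-1)\vec e$ gives
$m'm\delta-\vec e\in M_X$. So $M_X$ meets the set
$\{d\delta-\vec e\mid d\in\N,\ d>c\}$. By Lemma~\ref{lem:small}(2), there are
words $\theta_0,\theta_1$ of weight at most $E(H)$ and an integer $d>c$ with
\[
\Delta(\theta_0)=\vec q-\vec p,\qquad \Delta(\theta_1)=d\delta-\vec e.
\]
If $\delta\ne\vec0$ this forces $d\le E(H)$, and otherwise we take $d=c+1$. Put
\[
\alpha'=d\alpha+\Delta(\up),\qquad \beta'=d\beta-\Delta(\down).
\]
Then $\Delta(\theta_1)=\beta'-\alpha'$. Also $\alpha',\beta'\ge\vec1$, by $d>c$
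and the choice of $\up$ and $\down$.

\emph{Step 3: the path.} Let $m_0=\max\{1,\norm{\theta_0},\norm{\theta_1}\}$. For
$m\ge m_0$, run the word $\up^{\,m}\,\theta_0\,\theta_1^{\,m}\,\down^{\,m}$ from
$\vec p+md\alpha$. Its factors start at the following points, where $0\le i<m$.
\begin{center}
\begin{tabular}{lll}
\toprule
Factor & Starting point & Lower bound\\
\midrule
$\up$ & $\vec p+(m-i)d\alpha+i\alpha'$ & $B\cdot\vec1$\\
$\theta_0$ & $\vec p+m\alpha'$ & $m\cdot\vec1$\\
$\theta_1$ & $\vec q+(m-i)\alpha'+i\beta'$ & $m\cdot\vec1$\\
$\down$ & $\vec q+(m-i)\beta'+id\beta$ & $B\cdot\vec1$\\
\bottomrule
\end{tabular}
\end{center}
In each row the lower bound is at least the weight of the factor, so the word is
executable. It ends at $\vec q+md\beta$, and its peak is at most $mE(H)$. Take
$D=m_0d$ and $m=jm_0$.
\end{proof}

\section{Small Rays}\label{sec:small}

\begin{theorem}\label{thm:rays}
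For every $k\ge1$ there is a constant $\gamma$, independent of $\GG$, such that
every solution of a $k$-system of size at most $N$ has an
$F_{k+1}(N^\gamma)$-ray.
\end{theorem}

\begin{proof}
The case $k=1$ is Lemma~\ref{lem:base}. Let $k\ge2$, and let $G(N)$ be the bound
for $k-1$. Consider a solution $v$ of a $k$-system $\Phi$ of size at most $N$.

\emph{Step 1: a $(k-1)$-system.} For each atom of $\Phi$, take the path that
Lemma~\ref{lem:spine} gives for its values under $v$. Colour the high
configurations by their nonterminals, and cut the path along these colours. This
gives at most $n$ high loops and at most $n+1$ connecting pieces. A connecting
piece has at most two high configurations, so Lemma~\ref{lem:decomp} gives it a
description of size $E(n)$.

For a high loop from $X(\vec p)$ to $X(\vec q)$, choose a linear set
$\vec b+\N(P)\subseteq M_X$ from~(C1) that contains $\vec q-\vec p$. The
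\emph{relaxation} of the loop is the system
\[
\vec x,\vec y\ge B\cdot\vec1,\qquad \vec y-\vec x\in\vec b+\N(P),\qquad
z_\lambda=\lambda\cdot(\vec y-\vec x)\quad(\lambda\in\Lambda_X),
\]
with fresh variables $z_\lambda$. It has size at most $E(n)$, and it has a
solution with $\vec x=\vec p$ and $\vec y=\vec q$.

Replace each atom of $\Phi$ by the chain of these descriptions and relaxations.
Equate the first $\vec x$ of the chain with the two arguments of the atom. For
the last $\vec y$, require $y_2=y_1+a$, where $a$ is the terminal that ends the
spine. The result is a $(k-1)$-system $\Psi$ of size at most $N_0=E(N)$, with at
most $N^2$ relaxations. The valuation $v$ extends to a solution $v'$ of $\Psi$
that gives each piece its actual endpoints.

\emph{Step 2: removing narrow loops.} Suppose that $\Psi$ has size at most $N_i$,
and put $H=G(N_i)$. By induction, $v'$ has an $H$-ray $(u,h)$. If
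$h(z_\lambda)=0$ for a variable $z_\lambda$ of some relaxation, then its loop
satisfies
\[
\lambda\cdot(\vec q-\vec p)=v'(z_\lambda)=u(z_\lambda)\le H.
\]
In this case, replace the relaxation by the description from
Corollary~\ref{cor:narrow}. The new system has size at most $N_{i+1}=E(H)$. It
again has a solution $v'$ that extends $v$ and gives each piece its actual
endpoints. Repeat Step~2 with this system.

Each repetition removes a relaxation. So after at most $N^2$ repetitions we have
an $H$-ray $(u,h)$ with $h(z_\lambda)>0$ for all variables $z_\lambda$ of all
remaining relaxations.

\emph{Step 3: executing wide loops.} Both $u$ and $u+h$ solve each remaining
relaxation, so
\[
\lambda\cdot(h(\vec y)-h(\vec x))=h(z_\lambda)>0\qquad(\lambda\in\Lambda_X).
\]
Thus Lemma~\ref{lem:wide} applies to $u(\vec x),u(\vec y),h(\vec x),h(\vec y)$,
whose norms are at most $2H$. Let $D$ be the product of the resulting
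multipliers. Since $N\le H$, we have $D\le E(H)$.

For $j\ge1$, consider the solution $u+jDh$ of $\Psi$. Every piece is realized by
a path of peak at most $jE(H)$ between the endpoints that this solution assigns
to it. For a relaxation this is Lemma~\ref{lem:wide}, and for a description it
holds by definition. By Lemma~\ref{lem:spine}, $u+jDh$ restricts to a solution of
$\Phi$ of peak at most $jE(H)$. Hence $(u+Dh,\,Dh)$ restricts to an $E(H)$-ray
for $v$.

\emph{Step 4: the bound.} Let $f=E\circ G$, with $E$ large enough for all three
steps. The final bound $E(H)$ is at most $f^{N^2+2}(N)$. As $k\ge2$, there is a
constant $\gamma'$ with $f(x)\le F_k^{\gamma'}(x)$ for all $x\ge2$. Using
$N\le F_k^N(1)$, we obtain
\[
f^{N^2+2}(N)\le F_k^{\gamma'(N^2+2)+N}(1)
=F_{k+1}\bigl(\gamma'(N^2+2)+N\bigr)\le F_{k+1}(N^\gamma)
\]
for a suitable constant $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
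For $k=1$ it suffices to look for the rule $S_0\to t-s$. Let $k\ge2$, and
consider the $k$-system
\[
x=s,\qquad y=t,\qquad x\too{S_0}y.
\]
Its size $N$ is at most exponential in the input length, even if the input is in
binary. If it has a solution, then Theorem~\ref{thm:rays}, with $j=0$, gives a
derivation for $s\too{S_0}t$ of peak at most $H=F_{k+1}(N^\gamma)$.

The algorithm computes $H$, and then the least set of triples $(X,l,r)$ with
$0\le l,r\le H$ that satisfies two conditions:
\begin{enumerate}
\item it contains $(X,l,r)$ if $X\to r-l$ is a rule;
\item it contains $(X,l,r)$ if $X\to YZ$ is a rule and it contains $(Y,l,m)$ and
$(Z,m,r)$ for some $m$.
\end{enumerate}
These are exactly the triples with a derivation of peak at most $H$, so the
algorithm accepts if $(S_0,s,t)$ is among them. For some constant $\gamma'$, its
running time is at most
\[
E(H)\le F_k^{\gamma'}(H)=F_{k+1}(N^\gamma+\gamma').
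\]
The problem is therefore in $\FF_{k+1}$, which is contained in $\FF_{2k}$.
\end{proof}

\section{Conclusion}

A reachable instance of a thin 1-GVAS of index $k$ has a derivation whose counter
values are at most $F_{k+1}$ of a polynomial in the unary input size. This gives
the $\FF_{2k}$ bound of Xue and Fu and improves it to $\FF_{k+1}$.

\emph{Future research.} When $k$ is part of the input, the bound is still
Ackermannian. Bizi\`ere and Czerwi\'nski conjecture that 1-GVAS reachability is
elementary, and they show that it suffices to prove this for thin
1-GVAS~\cite{BC25}. The only non-elementary growth in our proof comes from taking
a new ray after each narrow loop. It cannot be avoided with our definition of a
ray, because thin 1-GVAS can have finite reachability sets of Ackermannian
size~\cite{XF26}. An elementary bound would need an induction that is allowed to
change the values of bounded variables.

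\end{document}
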